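\documentclass{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\lier}[1]{\mathfrak{#1}_{0}}
\newcommand{\gK}{(\lie{g},K)}
\newcommand{\Io}[2]{I^{\circ}_{#1,#2}}
\newcommand{\Img}[2]{I_{#1,#2}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Wh}{Wh}

\title[A Wronskian for Whittaker modules]
{A Wronskian proof of the self-adjointness of the standard Whittaker
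$\gK$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Taniguchi's theorem that the standard
Whittaker $\gK$-modules of a split group are self-adjoint.
The duality is realized by an explicit invariant pairing, which in
rank one is the Wronskian.
For the module without growth condition, the proof needs only
calculus and the theorems of Chevalley and Harish-Chandra on
invariants, and it applies to every character of $N$.
The case of moderate growth then follows from classical facts on
Whittaker models.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=KAN$ be an Iwasawa decomposition of a \emph{split group}, that
is, of a real reductive linear group (\cite{Vogan Green}) for which
$\lie{a}$ is a Cartan subalgebra of $\lie{g}$.
For a character $\eta$ of $N$, the group $G$ acts by left translation
$\ell$ on
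\[
C^{\infty}(G/N;\eta)
=\{f\in C^{\infty}(G)\mid f(yn)=\eta(n)^{-1}f(y)\ \ (y\in G,\ n\in N)\}.
\]
For $\Lambda\in\lie{a}^{\ast}$, let $\Io{\eta}{\Lambda}$ consist of the
$K$-finite functions in this space on which the center $Z(\lie{g})$
of $U(\lie{g})$ acts by the infinitesimal character $\chi_{\Lambda}$.
The functions of moderate growth (\cite{W}) form a submodule
$\Img{\eta}{\Lambda}\subset\Io{\eta}{\Lambda}$.
These are the \emph{standard Whittaker $\gK$-modules}.

Their irreducible submodules are described by the work of Kostant
\cite{Kos} and Matumoto \cite{M1,M2}, and Matumoto \cite{M0} found a
filtration of $\Io{\eta}{\Lambda}$ by principal series.
Recently Taniguchi proved that they have the following symmetry.
We write $V^{c}$ for the $K$-finite contragredient of $V$, and
$G=G_{\max}$ if $\Ad(G)$ contains every inner automorphism of
$\lie{g}$ which preserves the real form $\lier{g}$.

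\begin{theorem}\label{theorem:main}
{\rm (Taniguchi \cite[Theorem~1.2]{T};
Theorems~\ref{theorem:first} and \ref{theorem:second} below)}
Let $G$ be a split group, $\eta$ a non-degenerate unitary character
of $N$ and $\Lambda\in\lie{a}^{\ast}$.
\begin{enumerate}
\item $(\Io{\eta}{\Lambda})^{c}\simeq\Io{\eta}{-\Lambda}$.
\item If $G=G_{\max}$, then
$(\Img{\eta}{\Lambda})^{c}\simeq\Img{\eta}{-\Lambda}$.
\end{enumerate}
\end{theorem}

The proof in \cite{T} determines the socle of
$(\Io{\eta}{\Lambda})^{c}$.
It relies on Matumoto's boundary value maps, a character formula
obtained by deforming Jacquet integrals, the Goodman--Wallach
expansion of these integrals, the Langlands classification, the
Zuckerman and Bernstein functors, and translation to and from the
walls.

In this paper we replace all of this by one formula.
Put $r=\dim A$, and let $x_{1},\dots,x_{r}$ be linear coordinates on
the second factor of $G/N\simeq K\times\lier{a}$.
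The module $\Io{\eta}{\Lambda}$ is defined by $r$ commuting equations
$D_{1}f=\dots=D_{r}f=0$.
Take $\phi\in C^{\infty}(\R)$ with $\phi(t)=0$ for $t\ll0$ and
$\phi(t)=1$ for $t\gg0$, and regard $\phi_{j}=\phi(x_{j})$ as a
multiplication operator. Set
\begin{equation}\label{eq:B}
B(f,g)=\int_{G/N}
\Bigl(\sum_{\sigma\in\mathfrak{S}_{r}}\sgn(\sigma)\,
[D_{\sigma(1)},\phi_{1}]\cdots[D_{\sigma(r)},\phi_{r}]\,f\Bigr)\,g .
\end{equation}

\begin{theorem}\label{theorem:pairing intro}
{\rm (Proposition~\ref{proposition:invariance} and
Theorem~\ref{theorem:perfect})}
For a split group $G$ and any character $\eta$ of $N$, the form $B$
is a non-degenerate $\gK$-invariant pairing between
$\Io{\eta}{\Lambda}$ and $\Io{-\eta}{-\Lambda}$.
\end{theorem}

The invariance is an integration by parts.
The non-degeneracy is seen by letting $\phi$ tend to the Heaviside
function, which replaces the $D_{i}$ by their principal parts.
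A complex translation in the variable $x$ turns $-\eta$ into $\eta$,
and Theorem~\ref{theorem:main}(1) follows.
The theory of Whittaker models enters only in the short deduction of
(2) from (1), through the classical results recalled in
Theorem~\ref{theorem:classical}.
The idea of reading those results as a decomposition into injective
envelopes is taken from \cite[\S2]{T}, where the interpretation of
exactness as injectivity is credited to H.~Oda and N.~Abe.
No result proved in \cite{T} is assumed.

The tools behind \eqref{eq:B} are old.
For $r=1$ it is Lagrange's bilinear concomitant.
Alternating products of commutators are familiar from the work of
Helton--Howe \cite{HH} and Connes \cite{Co}.
The reduction to a first order system in Section~\ref{section:Cauchy}
is a standard device going back to Harish-Chandra; for Whittaker
functions compare \cite{Ha,M0}.
The determinant in Section~\ref{section:nondeg} is the Bezoutian,
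which governs duality for complete intersections (\cite{Wi,SS}).
An explicit pairing of solutions for a different holonomic system
can be found in \cite{BH}.

We close the introduction with our conventions.
Real Lie algebras carry the subscript $0$, which is dropped for their
complexifications.
The positive roots $\Sigma^{+}$ are those of $\lie{n}$, their half
sum is $\rho$, and $W$ is the Weyl group.
A character of $N$, its differential and the resulting character of
$U(\lie{n})$ are denoted by the same letter, so $-\eta$ is the
inverse of $\eta$.
\emph{Non-degenerate} means non-zero on each simple root space; this
is not assumed before Theorem~\ref{theorem:classical}.
Right translation is denoted by $R$, and $u\mapsto{}^{t}u$ is the
anti-automorphism of $U(\lie{g})$ equal to $-1$ on $\lie{g}$. Thus
\begin{equation}\label{eq:left right}
(\ell(u)f)(y)=(R(\Ad(y^{-1})\,{}^{t}u)f)(y)
\qquad(u\in U(\lie{g}),\ y\in G).
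\end{equation}
For $z\in Z(\lie{g})$ we have
$\chi_{\Lambda}({}^{t}z)=\chi_{-\Lambda}(z)$, and $\Ad(G)$ fixes $z$
because it consists of inner automorphisms of $\lie{g}$.
The invariant measure on $G/N\simeq K\times\lier{a}$ is
$e^{2\rho(x)}\,dk\,dx$.


\section{The Cauchy problem for Whittaker functions}
\label{section:Cauchy}

In this section, we parametrize $\Io{\eta}{\Lambda}$ by Cauchy data
along $K$.

Write $U(\lie{a})=S(\lie{a})=\C[\xi_{1},\dots,\xi_{r}]$, where
$\xi_{j}$ acts on functions on $\lier{a}$ as
$\partial_{j}=\partial/\partial x_{j}$.
We recall Chevalley's theorem (\cite[Chapter~3]{Hu}).
The algebra $S(\lie{a})^{W}$ has algebraically independent
homogeneous generators $p_{1},\dots,p_{r}$, whose degrees $d_{i}$
satisfy
\[
d:=\sum_{i=1}^{r}(d_{i}-1)=|\Sigma^{+}|.
\]
The quotient $S(\lie{a})/(p_{1},\dots,p_{r})$ has dimension $|W|$, and
any homogeneous polynomials $b_{1}=1,b_{2},\dots,b_{|W|}$ representing
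a basis of it form a basis of $S(\lie{a})$ over $S(\lie{a})^{W}$.

Let $z_{i}\in Z(\lie{g})$ correspond to $p_{i}$ under the
Harish-Chandra isomorphism, and put
\[
D_{i}=\ell({}^{t}z_{i})-\chi_{\Lambda}({}^{t}z_{i})
=R(z_{i})-\chi_{-\Lambda}(z_{i}).
\]
These operators on $C^{\infty}(G/N;\eta)$ commute with each other and
with $\ell(G)$, and $\Io{\eta}{\Lambda}$ is the $K$-finite part of
their common kernel.

We identify $C^{\infty}(G/N;\eta)$ with $C^{\infty}(K\times\lier{a})$
by $f(k,x)=f(ke^{x})$.
For $\delta\in\widehat{K}$, let $V_{\delta}$ be the $\delta$-isotypic
part of $C^{\infty}(K)$ under left translation.
It has dimension $(\dim\delta)^{2}$ and is stable under the right
translation $R_{K}$ of $K$.
The $\delta$-isotypic part of $C^{\infty}(G/N;\eta)$ is then
$C^{\infty}(\lier{a},V_{\delta})$; that of $\Io{\eta}{\Lambda}$ is
denoted by $\Io{\eta}{\Lambda}(\delta)$.
In this picture $f(0)$ is the restriction of $f$ to $K$.

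\begin{lemma}\label{lemma:radial}
On $C^{\infty}(\lier{a},V_{\delta})$,
\[
D_{i}=p_{i}(\partial)+\sum_{|\beta|<d_{i}}c_{i\beta}(x)\,\partial^{\beta}
\]
with entire functions $c_{i\beta}:\lie{a}\to\End V_{\delta}$.
\end{lemma}

\begin{proof}
The element $z_{i}$ has degree $d_{i}$ and is congruent to
$p_{i}(\xi+\rho)$ modulo $U(\lie{g})\lie{n}$.
By the Poincar\'e--Birkhoff--Witt theorem, $z_{i}-p_{i}$ is therefore
a sum of terms
\begin{equation}\label{eq:PBW}
u\,q\,u',\qquad u\in U(\lie{k}),\ q\in S(\lie{a}),\ u'\in U(\lie{n}),
\quad \deg u+\deg q<d_{i}.
\end{equation}
Now use $z_{i}=\Ad(e^{-x})z_{i}$ and
\[
\bigl(R(\Ad(e^{-x})(uqu'))f\bigr)(ke^{x})
=(-\eta)(\Ad(e^{-x})u')\cdot\bigl(R_{K}(u)\,q(\partial)f\bigr)(k,x).
\]
The scalar factor on the right is a linear combination of
exponentials in $x$.
\end{proof}

\begin{proposition}\label{proposition:Cauchy}
\begin{enumerate}
\item
The map $f\mapsto(b_{m}(\partial)f(0))_{m}$ is a bijection from
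$\Io{\eta}{\Lambda}(\delta)$ to $V_{\delta}^{|W|}$.
Every $f\in\Io{\eta}{\Lambda}(\delta)$ extends to an entire function
on $\lie{a}$.
\item
If $f\in\Io{\eta}{\Lambda}(\delta)$ and $b_{m}(\partial)f(0)=0$
whenever $\deg b_{m}<s$, then all derivatives of $f$ of order less
than $s$ vanish at $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal{D}$ be the ring of differential operators on $\lie{a}$
with entire $\End V_{\delta}$-valued coefficients.
The operators
$b_{m}(\partial)D^{\gamma}
=b_{m}(\partial)D_{1}^{\gamma_{1}}\cdots D_{r}^{\gamma_{r}}$
have the scalar principal symbols $b_{m}p^{\gamma}$, which form a
homogeneous basis of $S(\lie{a})$.
By induction on the order, each $P\in\mathcal{D}$ is uniquely a sum
$\sum c_{m\gamma}(x)\,b_{m}(\partial)D^{\gamma}$, and no term has
higher order than $P$. This gives (2).

Since the $D_{i}$ commute, the terms with $\gamma\neq0$ span the left
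ideal $\sum_{i}\mathcal{D}D_{i}$.
Modulo this ideal, each $P$ thus has a unique expression
$P\equiv\sum_{m}c_{m}b_{m}(\partial)$.
Define matrices $A^{j}$ by
$\partial_{j}b_{m}(\partial)\equiv\sum_{l}A^{j}_{ml}b_{l}(\partial)$.
Uniqueness, applied to $\partial_{i}\partial_{j}b_{m}(\partial)$, gives
\[
\partial_{i}A^{j}+A^{j}A^{i}=\partial_{j}A^{i}+A^{i}A^{j}.
\]
This is the Frobenius condition for the linear system
$\partial_{j}F=A^{j}F$ ($1\le j\le r$), whose coefficients are entire.
So the system has exactly one solution for each value of $F(0)$, and
this solution is entire.

If $f\in\Io{\eta}{\Lambda}(\delta)$, then $F=(b_{m}(\partial)f)_{m}$
solves the system.
Conversely, let $F$ be a solution.
Then $PF_{1}=\sum c_{m}F_{m}$ whenever
$P\equiv\sum c_{m}b_{m}(\partial)$, since this holds for $P=1$ and
passes from $P$ to $c(x)P$ and to $\partial_{j}P$.
In particular $D_{i}F_{1}=0$ and $b_{m}(\partial)F_{1}=F_{m}$.
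This proves (1).
\end{proof}

\begin{corollary}\label{corollary:sign}
$\Io{\eta}{\Lambda}\simeq\Io{-\eta}{\Lambda}$ as $\gK$-modules.
\end{corollary}

\begin{proof}
For $X\in\lie{g}$ and $k\in K$, decompose
$\Ad(k^{-1})X=X_{\lie{k}}+X_{\lie{a}}+X_{\lie{n}}$. Then
\begin{equation}\label{eq:action}
(\ell(X)f)(k,x)
=-\bigl(R_{K}(X_{\lie{k}})+\partial_{X_{\lie{a}}}
-\eta(e^{-\ad x}X_{\lie{n}})\bigr)f(k,x).
\end{equation}
Choose $H\in\lie{a}$ with $\alpha(H)=\pi\sqrt{-1}$ for all simple
roots $\alpha$.
As $\eta$ vanishes on the other root spaces of $\lie{n}$, we have
$\eta\circ e^{-\ad H}=-\eta$ on $\lie{n}$.
By Proposition~\ref{proposition:Cauchy}(1) we may define
$(Tf)(k,x)=f(k,x+H)$ for $f\in\Io{\eta}{\Lambda}$.
The map $T$ commutes with $K$, and it carries the action
\eqref{eq:action} for $\eta$ to that for $-\eta$.
Hence it is a $\gK$-map into $\Io{-\eta}{\Lambda}$.
Translation by $-H$ is its inverse.
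\end{proof}


\section{Invariance of the pairing}
\label{section:invariance}

In this section, we show that \eqref{eq:B} is independent of $\phi$
and invariant. Both facts come from one lemma.

\begin{definition}
A function $\psi\in C^{\infty}(G/N)$ is a \emph{$j$-step} if, for
some $c>0$, it is constant on $\{x_{j}>c\}$ and constant on
$\{x_{j}<-c\}$. It is \emph{null} if both constants are zero.
\end{definition}

Given a $j$-step $\psi_{j}$ for each $j=1,\dots,r$, put
\begin{equation}\label{eq:Phi}
\Phi(\psi_{1},\dots,\psi_{r})
=\sum_{\sigma\in\mathfrak{S}_{r}}\sgn(\sigma)\,
[D_{\sigma(1)},\psi_{1}]\cdots[D_{\sigma(r)},\psi_{r}].
\end{equation}
The differential operator $[D_{i},\psi_{j}]$ vanishes where
$|x_{j}|>c$, so \eqref{eq:Phi} vanishes outside a compact subset of
$G/N$.
Therefore the integral \eqref{eq:B}, that is,
\[
B(f,g)=\int_{G/N}(\Phi(\phi_{1},\dots,\phi_{r})f)\,g
\qquad(f\in\Io{\eta}{\Lambda},\ g\in\Io{-\eta}{-\Lambda}),
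\]
has as its integrand a compactly supported function on $G/N$.

\begin{lemma}\label{lemma:null}
Let $f\in\Io{\eta}{\Lambda}$ and $g\in\Io{-\eta}{-\Lambda}$.
If one of the steps $\psi_{j}$ is null, then
$\int_{G/N}(\Phi(\psi_{1},\dots,\psi_{r})f)\,g=0$.
\end{lemma}

\begin{proof}
Let $e_{1},\dots,e_{r}$ be the standard basis of $\C^{r}$.
On $C^{\infty}(G/N;\eta)\otimes\bigwedge\C^{r}$, consider the Koszul
differential $D=\sum_{i}D_{i}\otimes(e_{i}\wedge\,\cdot\,)$.
We have $Df=0$ and $D^{2}=0$, and the latter implies that $D$
anticommutes with every $[D,\psi]$.
Since $\psi_{j}$ is null,
\[
h=[D,\psi_{1}]\cdots[D,\psi_{j-1}]\;\psi_{j}\;
[D,\psi_{j+1}]\cdots[D,\psi_{r}]\,f
\]
has compact support in $G/N$.
Apply $D$ and move it to the right until it kills $f$.
Only the commutator with $\psi_{j}$ remains:
\[
(-1)^{j-1}Dh=[D,\psi_{1}]\cdots[D,\psi_{r}]\,f
=\Phi(\psi_{1},\dots,\psi_{r})f\otimes e_{1}\wedge\dots\wedge e_{r}.
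\]
Hence $\Phi(\psi_{1},\dots,\psi_{r})f=\sum_{i}D_{i}h_{i}$, where the
$h_{i}$ are, up to sign, the components of $h$.
As they have compact support and the measure is invariant,
\[
\int_{G/N}(D_{i}h_{i})\,g
=\int_{G/N}h_{i}\,\bigl(\ell(z_{i})-\chi_{-\Lambda}(z_{i})\bigr)g=0.
\qedhere
\]
\end{proof}

\begin{proposition}\label{proposition:invariance}
The pairing $B$ does not depend on $\phi$, and it is $\gK$-invariant.
\end{proposition}

\begin{proof}
The operator \eqref{eq:Phi} is linear in each $\psi_{j}$, and two
choices of $\phi_{j}$ differ by a null step.
So the first assertion follows from Lemma~\ref{lemma:null}.

Write $\Phi=\Phi(\phi_{1},\dots,\phi_{r})$.
It commutes with $\ell(K)$, so $B$ is $K$-invariant.
For $X\in\lie{g}$, the operator $\ell(X)$ commutes with the $D_{i}$,
and $[\ell(X),\phi_{j}]$ is multiplication by the function
$\ell(X)\phi_{j}$, which is a null $j$-step. Consequently
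\begin{align*}
B(\ell(X)f,g)+B(f,\ell(X)g)
&=-\int_{G/N}([\ell(X),\Phi]f)\,g\\
&=-\sum_{j=1}^{r}\int_{G/N}
\bigl(\Phi(\phi_{1},\dots,\ell(X)\phi_{j},\dots,\phi_{r})f\bigr)\,g,
\end{align*}
and this is zero by Lemma~\ref{lemma:null}.
\end{proof}


\section{Non-degeneracy of the pairing}
\label{section:nondeg}

In this section, we recover the restriction $f|_{K}$ from the linear
form $B(f,\cdot\,)$. We begin with two lemmas on the principal parts
$p_{i}$.

Consider the divided differences
\[
Q_{ij}(\xi,\zeta)=
\frac{p_{i}(\zeta_{1},\dots,\zeta_{j-1},\xi_{j},\dots,\xi_{r})
-p_{i}(\zeta_{1},\dots,\zeta_{j},\xi_{j+1},\dots,\xi_{r})}
{\xi_{j}-\zeta_{j}}.
\]
They are polynomials satisfying
\begin{equation}\label{eq:telescope}
\sum_{j}Q_{ij}(\xi,\zeta)(\xi_{j}-\zeta_{j})=p_{i}(\xi)-p_{i}(\zeta),
\end{equation}
and $\det Q(\xi,\zeta)$ is homogeneous of degree $d$. Put
\[
q_{ij}(\xi)=Q_{ij}(\xi,0),\qquad \Delta=\det(q_{ij}).
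\]
The next lemma is a special case of a general fact on complete
intersections (\cite{Wi}). We include a direct proof.

\begin{lemma}\label{lemma:Delta}
$\Delta$ does not belong to the ideal $(p_{1},\dots,p_{r})$.
\end{lemma}

\begin{proof}
Let $(\Alt q)(\xi)=\sum_{w\in W}\det(w)\,q(w\xi)$.
An alternating polynomial is divisible by the product of the $d$
positive coroots, so $\Alt$ kills all polynomials of degree less than
$d$.
Being $S(\lie{a})^{W}$-linear, it also kills the homogeneous elements
of degree $d$ in the ideal. It remains to see that $\Alt\Delta\neq0$.

The difference $\det Q(\xi,\zeta)-\Delta(\xi)$ has degree less than
$d$ in $\xi$. Thus
\[
(\Alt\Delta)(\xi)=\sum_{w\in W}\det(w)\det Q(w\xi,\zeta)
\quad\text{for every }\zeta.
\]
Take $\zeta=\xi$ regular.
For $w\neq1$, the matrix $Q(w\xi,\xi)$ kills the non-zero vector
$w\xi-\xi$ by \eqref{eq:telescope}.
So $\Alt\Delta=\det Q(\xi,\xi)=\det(\partial p_{i}/\partial\xi_{j})$,
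which is a non-zero polynomial because the $p_{i}$ are algebraically
independent.
\end{proof}

\begin{lemma}\label{lemma:constant}
Let $\Phi^{0}$ be the operator $\Phi(\phi_{1},\dots,\phi_{r})$ with
each $D_{i}$ replaced by $p_{i}(\partial)$. Then
\[
\Phi^{0}1=\Delta(\partial)\,\omega,
\qquad\text{where }\ \omega(x)=\phi'(x_{1})\cdots\phi'(x_{r}).
\]
\end{lemma}

\begin{proof}
If a function $h$ depends only on $x_{j+1},\dots,x_{r}$, then
\begin{align*}
[p_{i}(\partial),\phi_{j}]\,h
&=\bigl(p_{i}(0,\dots,0,\partial_{j},\dots,\partial_{r})
-p_{i}(0,\dots,0,\partial_{j+1},\dots,\partial_{r})\bigr)(\phi_{j}h)\\
&=q_{ij}(\partial)\bigl(\phi'(x_{j})h\bigr),
\end{align*}
and the result depends only on $x_{j},\dots,x_{r}$.
Apply this for $j=r,r-1,\dots,1$, starting from $h=1$.
Since $q_{ij}(\partial)$ involves only
$\partial_{j},\dots,\partial_{r}$, the term of $\Phi^{0}1$ indexed by
$\sigma$ is
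$\sgn(\sigma)\,q_{\sigma(1)1}(\partial)\cdots
q_{\sigma(r)r}(\partial)\,\omega$.
\end{proof}

The form $\langle v',v\rangle=\int_{K}v'v\,dk$ is a perfect pairing of
$V_{\delta}$ with $V_{\delta^{c}}$.

\begin{proposition}\label{proposition:reproducing}
For each $v\in V_{\delta^{c}}$ there is
$g\in\Io{-\eta}{-\Lambda}(\delta^{c})$ such that
\[
B(f,g)=(-1)^{d}\langle f(0),v\rangle
\qquad\text{for all }f\in\Io{\eta}{\Lambda}(\delta).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:Delta}, one of the $b_{m}$ can be chosen to be a
multiple of $\Delta$.
Apply Proposition~\ref{proposition:Cauchy} to
$\Io{-\eta}{-\Lambda}(\delta^{c})$, and let $g$ be the element with
$\Delta(\partial)g(0)=v$ whose other Cauchy data vanish.
By part (2) of that proposition,
\[
g(x)=g_{d}(x)+O(|x|^{d+1}),
\]
where $g_{d}$ is a homogeneous polynomial of degree $d$.
It satisfies $\Delta(\partial)g_{d}=v$.

For $\varepsilon>0$, Proposition~\ref{proposition:invariance} allows
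us to compute $B(f,g)$ with $\phi(t/\varepsilon)$ in place of
$\phi(t)$. Then substitute $\varepsilon x$ for $x$.
The steps become $\phi_{j}$ again, $dx$ becomes $\varepsilon^{r}dx$,
and by Lemma~\ref{lemma:radial}, $D_{i}$ becomes
$\varepsilon^{-d_{i}}D_{i}^{\varepsilon}$, where
\[
D_{i}^{\varepsilon}=p_{i}(\partial)
+\sum_{|\beta|<d_{i}}\varepsilon^{d_{i}-|\beta|}\,
c_{i\beta}(\varepsilon x)\,\partial^{\beta}.
\]
Let $\Phi^{\varepsilon}$ be $\Phi(\phi_{1},\dots,\phi_{r})$ with each
$D_{i}$ replaced by $D_{i}^{\varepsilon}$, and put
$f_{\varepsilon}(x)=f(\varepsilon x)$.
Each $D_{i}$ occurs once in each term of \eqref{eq:Phi}, and
$r-\sum d_{i}=-d$. Hence
\[
B(f,g)=\int_{\lier{a}}
\bigl\langle(\Phi^{\varepsilon}f_{\varepsilon})(x),\
\varepsilon^{-d}g(\varepsilon x)\bigr\rangle\,
e^{2\varepsilon\rho(x)}\,dx.
\]
The integrand is supported in a cube independent of $\varepsilon$.
As $\varepsilon\to0$, it converges uniformly to
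$(\Phi^{0}1)(x)\,\langle f(0),g_{d}(x)\rangle$.
By Lemma~\ref{lemma:constant}, integration by parts and
$\int\omega\,dx=1$, we get
\[
B(f,g)=\int_{\lier{a}}\omega\,
\langle f(0),\Delta(-\partial)g_{d}\rangle\,dx
=(-1)^{d}\langle f(0),v\rangle.
\qedhere
\]
\end{proof}

\begin{theorem}\label{theorem:perfect}
The pairing $B$ is non-degenerate, and
$(\Io{\eta}{\Lambda})^{c}\simeq\Io{-\eta}{-\Lambda}$.
\end{theorem}

\begin{proof}
The functions $f$ with $B(f,\cdot\,)=0$ form a $\gK$-submodule $J$ of
$\Io{\eta}{\Lambda}$.
By Proposition~\ref{proposition:reproducing}, applied to each
isotypic component, every element of $J$ vanishes on $K$.
So if $f\in J$, then $\ell(u)f$ vanishes on $K$ for all
$u\in U(\lie{g})$, and by \eqref{eq:left right} so does $R(u)f$.
In particular the Cauchy data of $f$ vanish, and $f=0$.

Thus $B$ embeds $\Io{\eta}{\Lambda}(\delta)$ into the dual of
$\Io{-\eta}{-\Lambda}(\delta^{c})$.
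Both spaces have dimension $|W|(\dim\delta)^{2}$ by
Proposition~\ref{proposition:Cauchy}, so $B$ pairs them perfectly.
\end{proof}


\section{Main theorems}
\label{section:main}

In this section, we prove Theorem~\ref{theorem:main}.
Its first part holds with no hypothesis on $\eta$.

\begin{theorem}\label{theorem:first}
For a split group $G$, any character $\eta$ of $N$ and any
$\Lambda\in\lie{a}^{\ast}$,
\[
(\Io{\eta}{\Lambda})^{c}\simeq\Io{\eta}{-\Lambda}.
\]
\end{theorem}

\begin{proof}
Combine Theorem~\ref{theorem:perfect} and
Corollary~\ref{corollary:sign}.
\end{proof}

For the second part we recall the basic facts on Whittaker models.
For a $\gK$-module $V$ of finite length, put
$\Wh_{\eta}(V)=\Hom_{\lie{g},K}(V,C^{\infty}(G/N;\eta))$, and let
$\Wh^{\mathrm{mg}}_{\eta}(V)$ be the subspace of maps whose values
have moderate growth.
An irreducible $V$ is \emph{large} if its Gelfand--Kirillov dimension
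is $\dim N$.

\begin{theorem}[Kostant, Casselman, Shalika, Matumoto]
\label{theorem:classical}
Let $G$ be a split group and $\eta$ a non-degenerate unitary
character.
\begin{enumerate}
\item
The functors $\Wh_{\eta}$ and $\Wh^{\mathrm{mg}}_{\eta}$ are exact.
\item
If $V$ is irreducible, then $\dim\Wh^{\mathrm{mg}}_{\eta}(V)\le1$.
\item
For irreducible $V$ the following are equivalent: $V$ is large;
$\Wh_{\eta}(V)\neq0$; $\Wh^{\mathrm{mg}}_{\eta'}(V)\neq0$ for some
non-degenerate unitary character $\eta'$.
\end{enumerate}
\end{theorem}

These results are usually phrased in terms of Whittaker functionals.
The space $\Wh_{\eta}(V)$ is that of all Whittaker functionals on $V$
(\cite{GW,M1}), and $\Wh^{\mathrm{mg}}_{\eta}(V)$ consists of those
which are continuous on the smooth globalization (\cite{W}).
For (1) see \cite{Kos} and \cite[\S8]{CHM}; for (2) see \cite{Sh},
\cite[\S9]{CHM} and \cite{M2}; for (3) see \cite[\S6.8]{Kos},
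\cite{M1,M2}, and the summary in \cite[\S1]{GS}.

From now on $\eta$ is non-degenerate and unitary.
Let $\mathcal{H}[\Lambda]$ be the category of $\gK$-modules of finite
length on which $Z(\lie{g})$ acts by $\chi_{\Lambda}$.
An admissible module with an infinitesimal character has finite
length (\cite[Chapter~VII]{KV}), so $\Io{\eta}{\Lambda}$ and
$\Img{\eta}{\Lambda}$ belong to $\mathcal{H}[\Lambda]$ by
Proposition~\ref{proposition:Cauchy}.
They represent $\Wh_{\eta}$ and $\Wh^{\mathrm{mg}}_{\eta}$ on this
category, so they are injective by
Theorem~\ref{theorem:classical}(1).
Recall that an injective object of finite length with socle
$\bigoplus X_{i}$, the $X_{i}$ irreducible, is the direct sum of the
injective envelopes $E(X_{i})$, and that these are indecomposable.

Let $\mathcal{E}(\Lambda)$ be the set of isomorphism classes of
indecomposable direct summands of $\Io{\eta}{\Lambda}$.
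By Theorem~\ref{theorem:classical}(3), the map $X\mapsto E(X)$ is a
bijection from the classes of large irreducible modules in
$\mathcal{H}[\Lambda]$ to $\mathcal{E}(\Lambda)$.
By Theorem~\ref{theorem:first},
\begin{equation}\label{eq:bijection}
E\mapsto E^{c}\quad\text{is a bijection from }\mathcal{E}(\Lambda)
\text{ to }\mathcal{E}(-\Lambda).
\end{equation}

\begin{theorem}\label{theorem:second}
If $G$ is a split group with $G=G_{\max}$, then
$(\Img{\eta}{\Lambda})^{c}\simeq\Img{\eta}{-\Lambda}$.
\end{theorem}

\begin{proof}
Two non-degenerate unitary characters $\eta$ and $\eta'$ differ by a
non-zero real factor on each simple root space.
The element of $\exp(\ad\lie{a})$ which acts by these factors
preserves $\lier{g}$, so it equals $\Ad(y)$ for some $y\in G$.
Right translation by $y^{\pm1}$ gives
$\Img{\eta'}{\Lambda}\simeq\Img{\eta}{\Lambda}$.
By Theorem~\ref{theorem:classical}(2) and (3), the socle of
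$\Img{\eta}{\Lambda}$ is therefore the sum of all large irreducible
modules in $\mathcal{H}[\Lambda]$, each taken once. Hence
\[
\Img{\eta}{\Lambda}\simeq\bigoplus_{E\in\mathcal{E}(\Lambda)}E .
\]
The same holds for $-\Lambda$, and \eqref{eq:bijection} completes the
proof.
\end{proof}

The duality of injective envelopes in
\cite[Theorem~1.3(1),(2)]{T} is a restatement of
\eqref{eq:bijection}.

\begin{corollary}
Let $G$ be a split group. There is a permutation
$X\mapsto\widetilde{X}$ of the large irreducible modules in
$\mathcal{H}[\Lambda]$ such that $E(X)^{c}\simeq E(\widetilde{X}^{c})$.
The module $E(X)$ is the projective cover of $\widetilde{X}$, and
$\Io{\eta}{\Lambda}$ and $\Img{\eta}{\Lambda}$ are projective in
$\mathcal{H}[\Lambda]$.
\end{corollary}

\begin{proof}
The contragredient is an anti-equivalence between
$\mathcal{H}[\Lambda]$ and $\mathcal{H}[-\Lambda]$.
It preserves largeness, and it turns injective envelopes into
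projective covers. Now apply \eqref{eq:bijection}.
\end{proof}

\begin{remark}
In \cite[Theorem~7.4]{T}, the module $(\Io{\eta}{\Lambda})^{c}$ is
also identified with
\[
\Pi=\mathcal{R}\otimes_{Z(\lie{g})\otimes U(\lie{n})}
(\chi_{-\Lambda}\otimes(-\eta)),
\]
where $\mathcal{R}$ is the algebra of $K$-finite distributions on $G$
supported in $K$.
This too follows from Section~\ref{section:Cauchy}.
Evaluation of distributions gives a $\gK$-map
$\Pi\to(\Io{\eta}{\Lambda})^{c}$, which is onto because a Whittaker
function is determined by its Cauchy data.
From \eqref{eq:PBW} and induction on the degree we get
$U(\lie{g})=\sum_{m}U(\lie{k})\,b_{m}\,Z(\lie{g})U(\lie{n})$.
So the $\delta$-isotypic part of $\Pi$ has dimension at most
$|W|(\dim\delta)^{2}$, and the map is bijective.
\end{remark}

\begin{remark}
Taniguchi shows in addition, by counting blocks, that
$\widetilde{X}\simeq X$ when $G=G_{\max}$.
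This is not part of Theorem~\ref{theorem:main}, and we do not reprove
it.
Nor do we address his question \cite[Remark~7.5]{T} whether
Theorem~\ref{theorem:second} holds without the hypothesis
$G=G_{\max}$.
\end{remark}


\section{An example}

Let $G=SL(2,\R)$, with the coordinate $x$ given by
$\mathrm{diag}(x,-x)\in\lier{a}$.
Then $\rho(x)=x$, $p_{1}=\xi^{2}$ and $\Delta=\xi$.
On $C^{\infty}(\R,V_{\delta})$ we have
$D_{1}=\partial^{2}+2\partial+c(x)$, so that
$[D_{1},\phi]f=\phi''f+2\phi'f'+2\phi'f$.
One integration by parts gives
\[
B(f,g)=\int_{\R}\phi'(x)\,e^{2x}
\bigl(\langle f'(x),g(x)\rangle-\langle f(x),g'(x)\rangle\bigr)\,dx.
\]
Independence of $\phi$ says that the Wronskian
$e^{2x}(\langle f',g\rangle-\langle f,g'\rangle)$ is constant, and
$B(f,g)$ is its value.
The function $g$ of Proposition~\ref{proposition:reproducing} is the
solution with $g(0)=0$ and $g'(0)=v$.


\end{document}
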